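\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rcp}{\mathrm{rcp}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\co}{\mathrm{co}}

\begin{document}

\title[Topological entropy of group automorphisms]{Non-commutative topological entropy of group automorphisms: \\
\small Free groups and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every automorphism of a finitely generated free group, and more generally of a torsion-free hyperbolic group, has zero Voiculescu--Brown entropy on the reduced group $C^*$-algebra. Its Connes--St{\o}rmer entropy on the group von Neumann algebra therefore vanishes too. The main step holds for all exact groups: the entropy of an automorphism can be computed inside any hyperbolically embedded subgroup of the mapping torus that contains the stable letter.
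\end{abstract}

\maketitle

\section{Introduction}

This paper is about the dynamical entropy of the automorphism that a group automorphism $\alpha\in\mathrm{Aut}(G)$ induces on the reduced $C^*$-algebra $C^*_r(G)$ and on the von Neumann algebra $L(G)$. We determine it for all automorphisms of finitely generated free groups and of torsion-free hyperbolic groups.

Connes and St{\o}rmer \cite{CS} extended the Kolmogorov--Sinai entropy to tracial von Neumann algebras, and Connes--Narnhofer--Thirring \cite{CNT} treated general invariant states. A \emph{topological entropy} $\hgt$, which dominates these quantities, was defined by Voiculescu \cite{Voi} for nuclear $C^*$-algebras and by Brown \cite{Brown} for exact ones. If $G$ is abelian, then $\hgt(\alpha)$ is the classical entropy of the dual automorphism. For $G=\mathbb{Z}^r$ it is thus positive whenever the iterates of $\alpha$ stretch some element exponentially. Brown--Germain \cite{BG} introduced a combinatorial ``dual entropy" for automorphisms of exact groups and computed it for crystallographic groups.

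For free groups, the first computation is due to St{\o}rmer \cite{Stormer92}, who showed that the shift of the generators of $\mathbb{F}_\infty$ has zero Connes--St{\o}rmer entropy. Dykema \cite{Dykema} and Brown--Choda \cite{BC} proved that its topological entropy is also zero. Brown--Dykema--Shlyakhtenko \cite{BDS} then established the formula $\hgt(\alpha*\beta)=\max\{\hgt(\alpha),\hgt(\beta)\}$ for reduced free products. See \cite{StormerSurvey,Kerr} for surveys.

These results concern automorphisms that preserve or permute the factors of a free product decomposition, and a typical element of $\mathrm{Aut}(\mathbb{F}_r)$ does neither. This leaves the question whether an automorphism of $\mathbb{F}_r$ can have positive entropy, as its abelianization often does. To our knowledge it has remained open even for the automorphism $a\mapsto ab$, $b\mapsto a$ of $\mathbb{F}_2$.

We answer it in the negative, in a quantitative form. For a finite set $S\subset G$ write
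\[
S_n:=S\cup\alpha(S)\cup\dots\cup\alpha^{n-1}(S).
\]
The topological entropy is defined through the exponential growth rate of the completely positive rank $\rcp(S_n,\delta)$, and we will prove that
\begin{equation}\label{intro1}
\log \rcp(S_n,\delta)=O\big((\log n)^2\big)
\end{equation}
for every automorphism of a torsion-free hyperbolic group. The elements of $S_n$ usually have length exponential in $n$, so approximations based on balls in $G$ are much too large for this purpose.

We work instead in the mapping torus $\Gamma=G\rtimes_\alpha\langle t\rangle$, where each element $t^jst^{-j}$ of $S_n$ is a word of three syllables. Suppose that $G$ is exact and that $t$ lies in a subgroup $P$ that is hyperbolically embedded in $\Gamma$ in the sense of Dahmani--Guirardel--Osin \cite{DGO}. We construct almost invariant probability measures on $\Gamma/P$ that involve only polynomially many cosets, and obtain
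\begin{equation}\label{intro2}
\hgt(\alpha)=\hgt(\alpha|_{P\cap G}).
\end{equation}
The construction uses separating cosets in the spirit of Hull--Osin \cite{HO} and Bestvina--Bromberg--Fujiwara \cite{BBF}. It also uses averaging over nested sets, as in the known proofs of boundary amenability for hyperbolic and relatively hyperbolic groups (see \cite[Section 5.3]{BO} and Ozawa \cite{Ozawa}). What has to be added to those arguments is a bound on the supports that is uniform in $n$.

To pass from \eqref{intro2} to \eqref{intro1} we rely on the relative hyperbolicity of mapping tori. This is due to Gautero--Lustig \cite{GL}, Ghosh \cite{Ghosh} and Dahmani--Li \cite{DL} for free groups, and to Dahmani--Krishna \cite{DK} for torsion-free hyperbolic groups. It allows us to choose $P$ so that $\alpha$ grows polynomially on $P\cap G$, and there a direct estimate is available. For hyperbolic groups with torsion we obtain \eqref{intro2} and the case of inner automorphisms, but we do not prove vanishing for all automorphisms.

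Section \ref{S2} collects the definitions and three elementary lemmas. Section \ref{S3} treats polynomial growth. In Section \ref{S4} we construct the measures on cosets and prove \eqref{intro2}. Section \ref{S5} contains the vanishing theorem and its consequences. Appendix \ref{SA} compares the growth of words with that of conjugacy classes.

\section{Preliminaries on completely positive ranks}\label{S2}

All groups are countable and discrete. We identify $g\in G$ with the unitary $\lambda_g\in C^*_r(G)\subset B(\ell^2G)$. The set of probability measures on a countable set $Z$ is denoted by $\Prob(Z)$, and the uniform measure on a non-empty finite set $A$ by $u_A$.

\subsection{Topological entropy}

Let $\mathcal{A}\subset B(\mathcal{H})$ be an exact $C^*$-algebra, $S\subset\mathcal{A}$ a finite set and $\delta>0$. The \emph{completely positive rank} $\rcp(S,\delta)$ is the least rank of a finite-dimensional $C^*$-algebra $\mathcal{B}$ admitting contractive completely positive maps $\phi:\mathcal{A}\to\mathcal{B}$ and $\psi:\mathcal{B}\to B(\mathcal{H})$ with $\Vert\psi\phi(a)-a\Vert<\delta$ for all $a\in S$. The rank here is the dimension of a maximal abelian $*$-subalgebra. For $\alpha\in\mathrm{Aut}(\mathcal{A})$ one sets
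\[
\hgt(\alpha):=\sup_{S,\delta}\,\limsup_{n\to\infty}\frac1n\log\rcp(S_n,\delta).
\]

By Arveson's extension theorem, $\rcp(S,\delta)$ does not depend on the faithful representation, and it does not change when $\mathcal{A}$ is replaced by a $C^*$-subalgebra containing $S$; see \cite[Sections 1 and 2]{Brown}. In particular $\rcp(\alpha(S),\delta)=\rcp(S,\delta)$, and $\hgt$ does not increase under restriction to an invariant subalgebra. When $\mathcal{A}=C^*_r(G)$, linearity and density show that it suffices to take the supremum over finite symmetric sets $S\subset G$ containing $1$.

\subsection{Almost invariant measures}

A group $G$ is exact if and only if it has \emph{property A}: for every finite $T\subset G$ and $\varepsilon>0$ there are a finite set $Q\subset G$ and a map $\eta:G\to\Prob(G)$ such that $\eta_x$ is supported in $xQ$ and $\Vert\eta_x-\eta_{xs}\Vert_1\leq\varepsilon$ for all $x\in G$ and $s\in T$. Hyperbolic groups are exact, and exactness passes to subgroups and extensions; see \cite[Chapter 5]{BO}.

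The first lemma is the usual passage from property A to completely positive approximations (cf.\ \cite{BG,BO}), taken relative to a subgroup and with the ranks recorded.

\begin{lemma}\label{L2.1}
Let $H$ be a subgroup of an exact group $G$, let $T,F\subset G$ be finite with $1\in T$, and let $\varepsilon>0$. Suppose that $\nu:G\to\Prob(G/H)$ satisfies
\[
\mathrm{supp}\,\nu_x\subset xFH/H,\qquad \Vert\nu_x-\nu_{xg}\Vert_1\leq\varepsilon\qquad(x\in G,\ g\in T).
\]
Then, for every $\delta>0$,
\[
\rcp(T,\varepsilon/2+\delta)\leq|F|\,\rcp(H\cap F^{-1}TF,\delta).
\]
In particular, $\rcp(T,\varepsilon)\leq|F|$ if $H$ is trivial.
\end{lemma}
\begin{proof}
We may assume that the elements of $F$ lie in distinct cosets. Put $\mu_x:=x\nu_{x^{-1}}$, a measure supported in $FH/H$. For $f\in F$ let $\xi_f$ be the multiplication operator on $\ell^2G$ by the function $x\mapsto\mu_x(fH)^{1/2}$, so that $\sum_f\xi_f^2=1$. Let $\mathbb{E}_H:C^*_r(G)\to C^*_r(H)\subset B(\ell^2G)$ be the canonical conditional expectation. The formulas
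\[
\Phi(a):=\big[\mathbb{E}_H(\lambda_f^*a\lambda_{f'})\big]_{f,f'\in F},\qquad
\Psi([b_{f,f'}]):=\sum_{f,f'\in F}\xi_f\lambda_fb_{f,f'}\lambda_{f'}^*\xi_{f'}
\]
define unital completely positive maps $C^*_r(G)\to M_F(C^*_r(H))$ and $M_F(B(\ell^2G))\to B(\ell^2G)$. For $g\in T$ we have $\Psi\Phi(\lambda_g)=k_g\lambda_g$, where
\[
k_g(x)=\sum_{c\in G/H}\mu_x(c)^{1/2}\,(g\mu_{g^{-1}x})(c)^{1/2}.
\]
Since $g\mu_{g^{-1}x}=x\nu_{x^{-1}g}$, it follows that
\[
0\leq1-k_g(x)\leq\tfrac12\Vert\nu_{x^{-1}}-\nu_{x^{-1}g}\Vert_1\leq\varepsilon/2.
\]

Choose $\phi:C^*_r(H)\to\mathcal{B}$ and $\psi:\mathcal{B}\to B(\ell^2G)$ realizing $\rcp(H\cap F^{-1}TF,\delta)$. The matrix $\Phi(\lambda_g)$ has at most one non-zero entry in each row and each column, and these entries belong to $H\cap F^{-1}TF$. Hence $\mathrm{id}\otimes\psi\phi$ moves it by less than $\delta$. The maps $(\mathrm{id}\otimes\phi)\Phi$ and $\Psi(\mathrm{id}\otimes\psi)$ give the required factorization through $M_F(\mathcal{B})$.
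\end{proof}

Our measures will be produced by the following averaging device.

\begin{lemma}\label{L2.2}
Let $A_i,A'_i$, $0\leq i\leq K$, be non-empty sets with at most $M$ elements such that $A_{i-1}\cup A'_{i-1}\subset A_i\cap A'_i$ for $1\leq i\leq K$. Then
\[
\Big\Vert\frac1K\sum_{i=1}^Ku_{A_i}-\frac1K\sum_{i=1}^Ku_{A'_i}\Big\Vert_1\leq\frac{2\log M}{K}.
\]
\end{lemma}
\begin{proof}
With $m_i:=\max\{|A_i|,|A'_i|\}$ we have
\[
\Vert u_{A_i}-u_{A'_i}\Vert_1=2\Big(1-\frac{|A_i\cap A'_i|}{m_i}\Big)\leq2\Big(1-\frac{m_{i-1}}{m_i}\Big)\leq2\log\frac{m_i}{m_{i-1}},
\]
and the sum of the right-hand sides telescopes.
\end{proof}

\subsection{Products}

We also need the standard multiplicative domain estimate.

\begin{lemma}\label{L2.3}
If $T$ is a finite subset of an exact group and $1\in T$, then $\rcp(T^k,\delta+k\sqrt{2\delta})\leq\rcp(T,\delta)$ for all $k\geq1$ and $\delta>0$.
\end{lemma}
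\begin{proof}
Let $\theta=\psi\phi$ realize $\rcp(T,\delta)$, and take a Stinespring dilation $\theta=V^*\pi(\,\cdot\,)V$ with $\pi$ unital and $\Vert V\Vert\leq1$. For $g\in T$,
\[
(\pi(g)V-Vg)^*(\pi(g)V-Vg)\leq2-g^*\theta(g)-\theta(g)^*g\leq2\delta.
\]
Thus $\Vert\pi(w)V-Vw\Vert\leq k\sqrt{2\delta}$ for $w\in T^k$, and so $\Vert\theta(w)-\theta(1)w\Vert\leq k\sqrt{2\delta}$. Finally, $\Vert\theta(1)-1\Vert<\delta$.
\end{proof}

\section{Polynomial growth in hyperbolic groups}\label{S3}

In this section $G$ is a hyperbolic group with a fixed word metric $d$, and $|g|:=d(1,g)$. The aim is a bound on the completely positive rank of an arbitrary finite subset in terms of its cardinality and the length of its elements.

Geodesics are regarded as sets of vertices. Fix an integer $\kappa$ such that each side of a geodesic triangle lies in the $\kappa$-neighborhood of the other two. For a finite set $A\subset G$, let $\co(A)$ be the union of all geodesics with both endpoints in $A$. For $v\in G$, let $I(v)$ be the set of points within distance $3\kappa+1$ of some geodesic from $v$ to $1$.

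\begin{lemma}\label{L3.1}
For every non-empty finite $A\subset G$, the set $\co(A)\cap\bigcap_{v\in A}I(v)$ is non-empty.
\end{lemma}
\begin{proof}
Let $p$ be a point of $\co(A)$ nearest to $1$, say $p\in[a,b]$ with $a,b\in A$, and let $v\in A$. If $|p|\leq2\kappa$, then clearly $p\in I(v)$. Otherwise take $q\in[p,1]$ with $d(p,q)=2\kappa+1$. The point $q$ is within $\kappa$ of $[v,p]\cup[v,1]$.

The triangle with vertices $v,a,p$ shows that $[v,p]$ lies in the $\kappa$-neighborhood of $\co(A)$. If $q$ were within $\kappa$ of $[v,p]$, then $\co(A)$ would contain a point of length at most $|q|+2\kappa<|p|$, which is impossible. Hence $q$ is within $\kappa$ of $[v,1]$, and $p\in I(v)$.
\end{proof}

\begin{proposition}\label{P3.2}
For every $\delta>0$ there is a constant $C_\delta$ such that
\[
\log\rcp(T,\delta)\leq C_\delta\log(2R)\log(2|T|)
\]
whenever $R\geq1$ and $T\subset G$ is a non-empty set of elements of length at most $R$.
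\end{proposition}
\begin{proof}
We may assume that $T$ is symmetric and contains $1$. Fix $K\geq1$. For $x\in G$ and $0\leq i\leq K$ put
\[
A_i(x):=\co(xT^{K+i})\cap\bigcap_{v\in xT^{K-i}}I(v).
\]
These sets increase with $i$, and they are non-empty by Lemma \ref{L3.1}. If $x'=xs$ with $s\in T$, then $x'T^k\subset xT^{k+1}$ and $xT^k\subset x'T^{k+1}$ for all $k$. Therefore $A_{i-1}(x')\subset A_i(x)$ and $A_{i-1}(x)\subset A_i(x')$.

Below, $C$ depends only on $(G,d)$. A point of $A_i(x)$ lies within $6KR$ of $x$ and within $4\kappa+1$ of one fixed geodesic from $x$ to $1$. Hence $|A_i(x)|\leq CKR$. By Lemma \ref{L2.2}, the measures $\nu_x:=K^{-1}\sum_{i=1}^Ku_{A_i(x)}$ satisfy
\[
\Vert\nu_x-\nu_{xs}\Vert_1\leq\frac{2\log(CKR)}{K},\qquad s\in T.
\]
This is at most $\delta$ for $K=\lceil C'_\delta\log(2R)\rceil$ with $C'_\delta$ large enough. Moreover, $\nu_x$ is supported in $x\,\co(T^{2K})$, and $|\co(T^{2K})|\leq CKR\,|T|^{4K}$. Lemma \ref{L2.1} with trivial $H$ completes the proof.
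\end{proof}

Applied to $T=S_n$, the proposition gives the following.

\begin{corollary}\label{C3.3}
Let $\alpha\in\mathrm{Aut}(G)$, and let $S\subset G$ be a finite set such that $|\alpha^n(s)|$, $n\geq0$, is bounded by a polynomial in $n$ for each $s\in S$. Then $\log\rcp(S_n,\delta)=O((\log n)^2)$ for every $\delta>0$.
\end{corollary}

\section{Reduction to a hyperbolically embedded subgroup}\label{S4}

\subsection{Projections to cosets}

Let $P$ be a subgroup of a group $\Gamma$, and let $X\subset\Gamma$ be a possibly infinite symmetric set that generates $\Gamma$ together with $P$. Consider the Cayley graph of $\Gamma$ with respect to the disjoint union $X\sqcup P$. In this section $d$ denotes its metric. An edge labeled by a letter from $P$ is a \emph{$P$-edge}; it lies in a single left coset of $P$.

For $x,y$ in the same left coset $c$, let $\hat d(x,y)\in[0,\infty]$ be the length of a shortest path from $x$ to $y$ that uses no $P$-edge lying in $c$. The subgroup $P$ is \emph{hyperbolically embedded} if, for some $X$, the Cayley graph is hyperbolic and all $\hat d$-balls of finite radius in $P$ are finite. We assume this from now on and use two known facts.
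\begin{itemize}
\item[(H1)] These conditions persist when finitely many elements are added to $X$ \cite[Corollary 4.27]{DGO}.
\item[(H2)] There is an integer $D\geq1$ with the following property. If one side of a geodesic polygon with at most four sides is a $P$-edge lying in $c$, and no other edge of the polygon is a $P$-edge lying in $c$, then the endpoints of that side are at $\hat d$-distance at most $D$. This is a special case of \cite[Proposition 4.14]{DGO}; see also \cite[Section 2]{HO}.
\end{itemize}

For $c\in\Gamma/P$ and $x\in\Gamma$, choose a point $\pi_c(x)\in c$ nearest to $x$. Thus $\pi_c(x)=x$ when $x\in c$. Put
\[
z_c:=\pi_c(1),\qquad \theta_c(x):=\hat d(\pi_c(x),z_c),\qquad \ell(c):=d(1,c).
\]

\begin{lemma}\label{L4.1}
The following hold.
\begin{itemize}
\item[(1)] If $s\in X$, or if $s\in P$ and $xP\neq c$, then $\hat d(\pi_c(x),\pi_c(xs))\leq D$.
\item[(2)] On the set $\{c;\ \theta_c(x)>D\}$ the function $\ell$ is injective. If $xP$ belongs to this set, then $\ell$ attains its maximum there. At most $k+1$ members of this set satisfy $d(x,c)\leq k$.
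\end{itemize}
\end{lemma}
\begin{proof}
A geodesic from $x$ to $\pi_c(x)$ meets $c$ only at its endpoint. Suppose that some geodesic from $x$ to $y$ has no $P$-edge lying in $c$. Then (H2), applied to the polygon with vertices $\pi_c(x),x,y,\pi_c(y)$, gives $\hat d(\pi_c(x),\pi_c(y))\leq D$. Taking $y=xs$ proves (1).

Now take $y=1$. If $\theta_c(x)>D$, then a fixed geodesic from $x$ to $1$ must contain a $P$-edge lying in $c$. Let its endpoints be at distances $j+1$ and $j$ from $1$. Since $c$ has diameter at most one, $\ell(c)=j$. This proves injectivity and the bound $\ell(c)\leq d(1,x)-1$. On the other hand, $\ell(c)\geq d(1,x)-d(x,c)-1$. These two bounds give the remaining assertions.
\end{proof}

\begin{lemma}\label{L4.2}
For every finite $S'\subset\Gamma$ there are a map $\pi:\Gamma\to P$ that is the identity on $P$ and a finite set $B\subset P$ such that $\pi(x)^{-1}\pi(xs)\in B$ whenever $s\in S'$, or $s\in P$ and $x\notin P$.
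\end{lemma}
\begin{proof}
By (H1) we may assume that $S'\subset X$. Apply Lemma \ref{L4.1}(1) with $c=P$, and let $B$ be the $\hat d$-ball of radius $D$ about $1$.
\end{proof}

\subsection{Measures on cosets}

Let $S\subset\Gamma$ and $E\subset P$ be finite symmetric sets, and let $Y\subset\Gamma$ be any subset. We make $Y$ a graph by joining $x$ and $xs$ whenever both lie in $Y$ and $s\in S\cup E$. Its path metric, with values in $[0,\infty]$, is denoted by $\rho$. For $Z\subset\Gamma$ we write $\rho(x,Z)$ for $\rho(x,Z\cap Y)$.

The next proposition is the technical core of the paper. Its point is that $m$ and $Q$ depend on neither $E$ nor $Y$.

\begin{proposition}\label{P4.3}
Assume that $\Gamma$ is exact. For every finite symmetric $S\subset\Gamma$ and $\varepsilon>0$ there are an integer $m$ and a finite set $Q\subset\Gamma$ with the following property. For all $E$ and $Y$ as above there is a map $\nu:Y\to\Prob(\Gamma/P)$ such that
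\begin{itemize}
\item[(i)] $\Vert\nu_x-\nu_{x'}\Vert_1\leq\varepsilon$ whenever $x$ and $x'$ are adjacent in $Y$;
\item[(ii)] every coset in the support of $\nu_x$ has the form $yqP$ with $y\in Y$, $\rho(x,y)\leq m$ and $q\in Q$.
\end{itemize}
\end{proposition}
\begin{proof}
By (H1) we may assume that $S\subset X$. Then $d\leq\rho$ on $Y$. Choose a positive integer $K$, and then a positive integer $J$, such that
\begin{equation}\label{E4.1}
\frac{2\log(2K+2)+2}{K}\leq\frac{\varepsilon}{3},\qquad\frac{8(K+1)D}{J}\leq\frac{\varepsilon}{3}.
\end{equation}
Let $B_0:=\{p\in P;\ \hat d(1,p)\leq2(D+J)\}$, a finite symmetric set. Property A gives a finite set $Q_0\ni1$ and, after pushing forward to $\Gamma/P$, a map $\eta:\Gamma\to\Prob(\Gamma/P)$ with
\begin{equation}\label{E4.2}
\mathrm{supp}\,\eta_x\subset xQ_0P/P,\qquad\Vert\eta_x-\eta_{xs}\Vert_1\leq\varepsilon/3\qquad(s\in S\cup B_0).
\end{equation}
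Set $m:=2K$ and $Q:=B_0Q_0$. Now let $E$ and $Y$ be given.

\medskip\noindent
\emph{Construction.} For a coset $c$ and $x\in Y$ define
\[
Z_c:=\{y\in c;\ \hat d(y,z_c)\leq D+J\},\qquad a_c(x):=\min\{1,\rho(x,Z_c)/K\}.
\]
Adjoin to $\Gamma/P$ an extra symbol $*$, with the conventions $\ell(*):=\infty$ and $\rho(x,*):=0$. To the cosets and to $*$ we attach the following probability measures on $\Gamma/P$:
\[
\beta_x(c):=a_c(x)\,\delta_c+(1-a_c(x))\,\eta_{z_c},\qquad\beta_x(*):=\eta_x.
\]
Here $\delta_c$ is the point mass at $c$. For adjacent $x,x'$ and every coset $c$,
\begin{equation}\label{E4.3}
\Vert\beta_x(c)-\beta_{x'}(c)\Vert_1\leq2/K.
\end{equation}

Fix a threshold $R\in\{D+1,\dots,D+J\}$. For $0\leq i,k\leq K$ put
\begin{align*}
L(x)&:=\{*\}\cup\{c\in\Gamma/P;\ \theta_c(x)>R\},\\
\ell_k(x)&:=\min\{\ell(c);\ c\in L(x),\ \rho(x,c)\leq k\},\\
A_i(x)&:=\{c\in L(x);\ \rho(x,c)\leq K+i,\ \ell(c)\leq\ell_{K-i}(x)\}.
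\end{align*}
The set $A_i(x)$ contains the element realizing $\ell_{K-i}(x)$, so it is non-empty. It increases with $i$, and it has at most $2K+2$ elements by Lemma \ref{L4.1}(2). Define
\[
p_x:=\frac1K\sum_{i=1}^Ku_{A_i(x)},\qquad\nu^R_x:=\sum_{c\in L(x)}p_x(c)\,\beta_x(c),\qquad\nu_x:=\frac1J\sum_{R=D+1}^{D+J}\nu_x^R.
\]

\medskip\noindent
\emph{Proof of} (ii). A coset $c$ with $p_x(c)>0$ satisfies $\rho(x,c)\leq2K$, which takes care of the term $\delta_c$. If $\eta_{z_c}$ has a non-zero coefficient in $\beta_x(c)$, then some $y\in Z_c\cap Y$ has $\rho(x,y)<K$. Since $z_c\in yB_0$, the measure $\eta_{z_c}$ is supported in $yQP/P$. Finally, $\beta_x(*)$ is supported in $xQP/P$.

\medskip\noindent
\emph{Proof of} (i). Let $x'=xs$ be adjacent to $x$. If $s\notin S$, then $s\in E$, and we call $c_0:=xP=x'P$ the \emph{exceptional} coset. If $s\in S$, no coset is exceptional. Let $\mathcal{N}$ be the set of cosets within $\rho$-distance $2K$ of $x$ or of $x'$. Only these cosets enter the definitions of $p_x$ and $p_{x'}$.

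Call $R$ \emph{bad} if, for some non-exceptional $c\in\mathcal{N}$, exactly one of $\theta_c(x)$ and $\theta_c(x')$ exceeds $R$. By Lemma \ref{L4.1}(2), at most $2(2K+2)$ cosets in $\mathcal{N}$ have $\max\{\theta_c(x),\theta_c(x')\}>D$. By Lemma \ref{L4.1}(1), each of them makes at most $D$ thresholds bad. So there are at most $4(K+1)D$ bad thresholds, and by \eqref{E4.1} they contribute at most $\varepsilon/3$ to $\Vert\nu_x-\nu_{x'}\Vert_1$. It remains to prove that
\begin{equation}\label{E4.4}
\Vert\nu^R_x-\nu^R_{x'}\Vert_1\leq\frac{2\log(2K+2)}{K}+\frac2K+\frac\varepsilon3
\end{equation}
when $R$ is not bad. There are two cases.

Suppose first that $L(x)\cap\mathcal{N}=L(x')\cap\mathcal{N}$. Then $\ell_k(x')\leq\ell_{k-1}(x)$ for $1\leq k\leq K$, and hence $A_{i-1}(x')\subset A_i(x)$. The same holds with $x$ and $x'$ exchanged. Lemma \ref{L2.2} gives
\begin{equation}\label{E4.5}
\Vert p_x-p_{x'}\Vert_1\leq\frac{2\log(2K+2)}{K}.
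\end{equation}
In view of \eqref{E4.3}, it suffices to show that $\Vert\eta_x-\eta_{x'}\Vert_1\leq\varepsilon/3$ when $p_x(*)>0$. For $s\in S$ this is \eqref{E4.2}. Let $s\notin S$. The condition $p_x(*)>0$ forces $\ell_k(x)=\infty$ for some $k$. Since $\rho(x,c_0)=0$, we get $c_0\notin L(x)$, and therefore also $c_0\notin L(x')$. This means that $\hat d(x,z_{c_0})\leq R$ and $\hat d(x',z_{c_0})\leq R$. Thus $s\in B_0$, and \eqref{E4.2} applies again.

In the remaining case $s\notin S$, and the sets $L(x)\cap\mathcal{N}$ and $L(x')\cap\mathcal{N}$ differ exactly by $c_0$. By symmetry we may assume that $c_0\in L(x')\setminus L(x)$. We have $\rho(x',c_0)=0$, so $*$ belongs to no $A_i(x')$. By Lemma \ref{L4.1}(2), $c_0$ has the largest value of $\ell$ among the cosets in $L(x')$. Consequently, if we rename $c_0$ as $*$ in the sets $A_i(x')$, we obtain precisely the sets that the construction produces from $L(x')\setminus\{c_0\}$.

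After this renaming, \eqref{E4.5} holds by the argument of the first case. The only new comparison is between $\beta_x(*)=\eta_x$ and $\beta_{x'}(c_0)$. Since $c_0\notin L(x)$, we have $x\in Z_{c_0}$. Hence $a_{c_0}(x')\leq1/K$ and $x^{-1}z_{c_0}\in B_0$, so that
\[
\Vert\beta_{x'}(c_0)-\eta_x\Vert_1\leq2a_{c_0}(x')+\Vert\eta_{z_{c_0}}-\eta_x\Vert_1\leq\frac2K+\frac\varepsilon3.
\]
This proves \eqref{E4.4} in both cases.
\end{proof}

\subsection{The entropy formula}

Let $\alpha\in\mathrm{Aut}(G)$, and let $\Gamma:=G\rtimes_\alpha\langle t\rangle$ be the mapping torus, where $t$ has infinite order and $tgt^{-1}=\alpha(g)$. For $x=gt^k$ with $g\in G$ we write $\bar x:=g$ and $\deg x:=k$. Then
\begin{equation}\label{E4.6}
\overline{xy}=\bar x\,\alpha^{\deg x}(\bar y).
\end{equation}
A subgroup $P\subset\Gamma$ containing $t$ has the form $H\rtimes\langle t\rangle$, where $H=P\cap G$ satisfies $\alpha(H)=H$. In that case $\Gamma/P=G/H$ as $G$-sets.

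We can now state and prove the main result of this section.

\begin{theorem}\label{T4.4}
Let $G$ be an exact group and $\alpha\in\mathrm{Aut}(G)$. Let $P$ be a hyperbolically embedded subgroup of $G\rtimes_\alpha\langle t\rangle$ containing $t$, and put $H:=P\cap G$. For every finite $S\subset G$ and $\delta>0$ there are a finite set $U\subset H$, a number $\delta'>0$ and a positive integer $C$ such that
\begin{equation}\label{E4.7}
\rcp(S_n,\delta)\leq Cn^C\,\rcp(U_{n+C},\delta'),\qquad n\geq1.
\end{equation}
Consequently, $\hgt(\alpha)=\hgt(\alpha|_H)$.
\end{theorem}
\begin{proof}
We may assume that $S$ is symmetric and contains $1$. The group $\Gamma$ is exact. Let $m$ and $Q$ be given by Proposition \ref{P4.3} for $S$ and $\varepsilon=\delta/3$, and apply that proposition with
\[
E:=\{t^j;\ |j|<n\},\qquad Y:=\{x\in\Gamma;\ 0\leq\deg x<n\}.
\]
The group $G$ acts on the graph $Y$ by left translations. For $x\in G$, $s\in S$ and $0\leq j<n$, the points $x,\ xt^j,\ xt^js,\ x\alpha^j(s)$ form a path in $Y$. Hence $\Vert\nu_x-\nu_{xg}\Vert_1\leq\delta$ for $x\in G$ and $g\in S_n$. Put
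\[
F:=\{\overline{wq};\ w\in Y,\ \rho(1,w)\leq m,\ q\in Q\}\subset G.
\]
For $x\in G$, the measure $\nu_x$ on $G/H$ is supported in $xFH/H$. Lemma \ref{L2.1} yields
\begin{equation}\label{E4.8}
\rcp(S_n,\delta)\leq|Q|\,(|S|+2n)^m\,\rcp(H\cap F^{-1}S_nF,\delta/2).
\end{equation}

We next describe the elements $h=f^{-1}gf'\in H$ with $f=\overline{wq}$, $f'=\overline{w'q'}$ in $F$ and $g\in S_n$. Write
\[
h=t^{\deg(wq)}\,q^{-1}\,w^{-1}\,g\,w'\,q'\,t^{-\deg(w'q')}.
\]
Expand $w$, $g$ and $w'$ along paths in $Y$ starting at $1$. The partial products form a sequence $1=x_0,x_1,\dots,x_k=h$ with $k\leq2m+7$. Each step $x_{i-1}^{-1}x_i$ is a power of $t$ or belongs to $S':=S\cup Q\cup Q^{-1}$. All the degrees $\deg x_i$ lie in $[-b,n+b]$, where $b:=\max_{q\in Q}|\deg q|$.

Let $\pi$ and $B$ be given by Lemma \ref{L4.2} for $S'$; they do not depend on $n$. Put $y_i:=\pi(x_i)\in P$, so that $y_0=1$ and $y_k=h$. At each step one of the following occurs:
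\begin{itemize}
\item[(a)] $y_{i-1}^{-1}y_i\in B$;
\item[(b)] $y_{i-1}=x_{i-1}$, $y_i=x_i$, and $y_{i-1}^{-1}y_i$ is a power of $t$.
\end{itemize}
By induction on $i$, all the degrees $\deg y_i$ lie in $[-b',n+b']$, where
\[
b':=b+(2m+7)\max_{p\in B}|\deg p|.
\]
Let $U:=\{1\}\cup\{\bar p;\ p\in B\}\subset H$. By \eqref{E4.6}, the element $\bar y_{i-1}^{-1}\bar y_i$ belongs to $\alpha^{\deg y_{i-1}}(U)$ in case (a) and equals $1$ in case (b). Multiplying these elements gives
\[
H\cap F^{-1}S_nF\subset\big(\alpha^{-b'}(U_{n+2b'+1})\big)^{2m+7}.
\]
Choose $\delta'>0$ with $\delta'+(2m+7)\sqrt{2\delta'}\leq\delta/2$. Then \eqref{E4.8}, Lemma \ref{L2.3} and the invariance of $\rcp$ under $\alpha$ imply \eqref{E4.7}. Hence $\hgt(\alpha)\leq\hgt(\alpha|_H)$. The reverse inequality holds because $C^*_r(H)$ is an invariant subalgebra of $C^*_r(G)$.
\end{proof}

\begin{remark}
Malnormality of $P$ would not be enough. If $\alpha$ is a hyperbolic matrix acting on $G=\mathbb{Z}^2$, then $\langle t\rangle$ is malnormal in the mapping torus, but $\hgt(\alpha)>0$.
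\end{remark}

\section{Automorphisms of free groups and hyperbolic groups}\label{S5}

\subsection{Review of mapping tori}

Let $G$ be a torsion-free hyperbolic group, $\alpha\in\mathrm{Aut}(G)$ and $\Gamma=G\rtimes_\alpha\langle t\rangle$. Write $\Vert g\Vert$ for the least word length of a conjugate of $g$ in $G$. We use the following known results.
\begin{itemize}
\item[(R1)] The group $\Gamma$ is hyperbolic relative to a finite family of subgroups, the suspensions of the maximal polynomially growing subgroups of $G$. This family may be empty or equal to $\{\Gamma\}$. In particular, if $P$ is conjugate to one of its members and $h\in P\cap G$, then $\Vert\alpha^n(h)\Vert$, $n\geq0$, is bounded by a polynomial in $n$. This is the main theorem of \cite{DK}; for free groups see \cite{GL,Ghosh,DL}.
\item[(R2)] In a relatively hyperbolic group, each conjugate of a peripheral subgroup is hyperbolically embedded \cite[Proposition 4.28 and Remark 4.26]{DGO}.
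\item[(R3)] In a relatively hyperbolic group, an element of infinite order that is not conjugate into a peripheral subgroup lies in a virtually cyclic subgroup that can be added to the peripheral family \cite[Corollary 1.7]{Osin}.
\end{itemize}

\subsection{Vanishing of the entropy}

Combining the two preceding sections, we obtain the main theorem of the paper.

\begin{theorem}\label{T5.1}
Let $G$ be a torsion-free hyperbolic group, for instance a finitely generated free group or the fundamental group of a closed hyperbolic surface, and let $\alpha\in\mathrm{Aut}(G)$. For every finite $S\subset G$ and $\delta>0$,
\[
\log\rcp(S_n,\delta)=O\big((\log n)^2\big)\qquad(n\to\infty).
\]
In particular, the automorphism of $C^*_r(G)$ induced by $\alpha$ satisfies $\hgt(\alpha)=0$. If the mapping torus is a hyperbolic group, then $\rcp(S_n,\delta)$ is bounded by a polynomial in $n$.
\end{theorem}
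\begin{proof}
Equip $\Gamma$ with the peripheral family in (R1), or with the empty family if $\Gamma$ is hyperbolic.

Suppose that $t$ is not conjugate into a peripheral subgroup. By (R3) and (R2), it lies in a virtually cyclic hyperbolically embedded subgroup $P$. Then $\langle t\rangle$ has finite index in $P$, so $H=P\cap G$ is finite, and hence trivial. Theorem \ref{T4.4} gives $\rcp(S_n,\delta)\leq Cn^C$. This proves the last assertion as well.

Otherwise $t$ lies in a conjugate $P$ of a peripheral subgroup, which is hyperbolically embedded by (R2). The subgroup $H=P\cap G$ is $\alpha$-invariant. By (R1) and Proposition \ref{PA.2}, the word length $|\alpha^n(h)|$ is polynomially bounded for each $h\in H$. Thus Corollary \ref{C3.3} applies to the set $U$ in \eqref{E4.7}, and the estimate follows.
\end{proof}

\begin{corollary}\label{C5.2}
For $G$ and $\alpha$ as in Theorem \ref{T5.1}, the Connes--Narnhofer--Thirring entropy $h_\varphi(\alpha)$ is zero for every $\alpha$-invariant state $\varphi$ on $C^*_r(G)$. The Connes--St{\o}rmer entropy of $\alpha$ on $L(G)$ is zero.
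\end{corollary}
\begin{proof}
On a unital exact $C^*$-algebra one has $h_\varphi(\alpha)\leq\hgt(\alpha)$ by \cite[Proposition 9]{Dykema}. For the canonical trace $\tau$, the quantity $h_\tau(\alpha)$ is the Connes--St{\o}rmer entropy of the extension of $\alpha$ to $L(G)$; see \cite{CNT} and the proof of \cite[Corollary 10]{Dykema}.
\end{proof}

\subsection{Inner automorphisms}

An inner automorphism of a reduced group $C^*$-algebra can have positive entropy, since every $\alpha$ becomes inner in its mapping torus. Proposition \ref{P4.3} excludes this for \emph{generalized loxodromic} elements, that is, for elements of infinite order contained in a virtually cyclic hyperbolically embedded subgroup. Examples are the elements of infinite order in hyperbolic groups, with or without torsion, and pseudo-Anosov mapping classes \cite{DGO}.

\begin{theorem}\label{T5.3}
Let $t$ be a generalized loxodromic element of an exact group $\Gamma$, and let $\alpha:=\mathrm{Ad}\,t$. Then $\rcp(S_n,\delta)$ is bounded by a polynomial in $n$ for every finite $S\subset\Gamma$ and $\delta>0$. Hence $\hgt(\alpha)=0$ on $C^*_r(\Gamma)$.
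\end{theorem}
\begin{proof}
Let $P\ni t$ be virtually cyclic and hyperbolically embedded, and assume that $1\in S=S^{-1}$. Apply Proposition \ref{P4.3} with $\varepsilon=\delta/3$, $Y=\Gamma$ and $E=\{t^j;\ |j|<n\}$. Lemma \ref{L2.1} gives
\[
\rcp(S_n,\delta)\leq|F|\,\rcp(P\cap F^{-1}S_nF,\delta/2),\qquad F:=(S\cup E)^mQ.
\]
An element of $P\cap F^{-1}S_nF$ is a product of $2m+5$ elements of $S\cup Q\cup Q^{-1}\cup E$. Applying the map $\pi$ of Lemma \ref{L4.2} to the partial products, we rewrite it as a product of $2m+5$ elements of $B\cup E$, where $B\subset P$ is a finite set independent of $n$. Its word length in $P$ is therefore $O(n)$.

Since $P$ is virtually cyclic, it has finite subsets $A$ with $|A|=O(n)$ and $|gA\,\triangle\,A|\leq\delta|A|/2$ for all $g$ of this length. Lemma \ref{L2.1}, applied in $P$ to the trivial subgroup and the map $x\mapsto u_{xA}$, shows that $\rcp(P\cap F^{-1}S_nF,\delta/2)=O(n)$. As $|F|=O(n^m)$, the proof is complete.
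\end{proof}

\appendix

\section{Growth of words and of conjugacy classes}\label{SA}

Polynomial growth in (R1) refers to conjugacy classes, whereas Corollary \ref{C3.3} concerns words. The two notions agree on an invariant subgroup. This is presumably known to specialists, and we include a proof. Throughout, $G$ is a torsion-free hyperbolic group with word metric $d$, and constants depend only on $(G,d)$.

By Breuillard--Fujiwara \cite[Theorem 1.4]{BF}, there is a constant $C_0$ such that every finite set $A\subset G$ admits a point $y\in G$ with
\begin{equation}\label{EA.1}
\max_{a\in A}d(y,ay)\leq\max_{g\in A\cup A^2}\Vert g\Vert+C_0.
\end{equation}
The next lemma locates such a point up to a linear error. Its proof is the familiar commutator argument of Paulin \cite{Paulin}.

\begin{lemma}\label{LA.1}
There is a constant $C$ with the following property. If $a,b\in G$ do not commute and both move each of $y,y'\in G$ by at most $R$, then $d(y,y')\leq C(R+1)$.
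\end{lemma}
\begin{proof}
Let $\gamma:\{0,\dots,L\}\to G$ be a geodesic from $y$ to $y'$. Suppose that $g$ moves both endpoints by at most $R'$, and that $L/(R'+1)$ is large. Since geodesic quadrilaterals are $2\kappa$-slim, for $L/4\leq r\leq3L/4$ the point $g\gamma(r)$ is within $2\kappa$ of some $\gamma(r')$, and $|r'-r|\leq R'+2\kappa$. The map $r\mapsto r'$ preserves distances up to $4\kappa$, and it cannot reverse so long an interval. Thus there are a constant $C_1$ and an integer $r_g$ with $|r_g|\leq R'+2\kappa$ such that
\[
d(g\gamma(r),\gamma(r+r_g))\leq C_1,\qquad L/4\leq r\leq3L/4.
\]
For two such elements $g,g'$ and $z:=\gamma(\lfloor L/2\rfloor)$, it follows that $d(gg'z,g'gz)\leq4C_1$.

Let $N$ be the cardinality of a ball of radius $4C_1$, and put $R':=(N+1)R$. If $L/(R+1)$ is large enough, then all the commutators $a^{-i}b^{-1}a^ib$, $1\leq i\leq N+1$, move $z$ by at most $4C_1$. Two of them coincide, so $b$ commutes with $a^k$ for some $k\geq1$. The centralizer of $a^k\neq1$ is cyclic and contains both $a$ and $b$, a contradiction.
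\end{proof}

\begin{proposition}\label{PA.2}
Let $\alpha\in\mathrm{Aut}(G)$, and let $H\subset G$ be a subgroup with $\alpha(H)=H$. If $\Vert\alpha^n(h)\Vert$, $n\geq0$, is polynomially bounded for every $h\in H$, then so is $|\alpha^n(h)|$.
\end{proposition}
\begin{proof}
If $H$ is abelian, then it is cyclic and $\alpha(h)=h^{\pm1}$ for all $h\in H$. Otherwise choose non-commuting $a,b\in H$. Given $h\in H$, put $A:=\{a,b,\alpha(a),\alpha(b),h\}$. By \eqref{EA.1} there are points $y_n\in G$ and a polynomial $p$, increasing on $[0,\infty)$, such that every element of $\alpha^n(A)$ moves $y_n$ by at most $p(n)$.

The non-commuting elements $\alpha^{n+1}(a)$ and $\alpha^{n+1}(b)$ belong to both $\alpha^n(A)$ and $\alpha^{n+1}(A)$. Lemma \ref{LA.1} gives $d(y_n,y_{n+1})\leq C(p(n+1)+1)$. Hence $|y_n|$ is polynomially bounded, and so is $|\alpha^n(h)|\leq2|y_n|+p(n)$.
\end{proof}

\end{document}
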